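\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sDh}{\widehat{\mathscr{D}}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}

\newtheoremstyle{numit}{\medskipamount}{\medskipamount}{\itshape}{}
 {\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{numrm}{\medskipamount}{\medskipamount}{\normalfont}{}
 {\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{numit}
\newtheorem{theorem}{Theorem}[subsection]
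\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{numrm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On the coadmissibility of direct images of\\
$p$-adic meromorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth rigid analytic space over a $p$-adic field,
$Z\subset X$ a hypersurface, $j:U=X-Z\hookrightarrow X$ the inclusion of
its complement and $\sN$ a meromorphic connection with poles along $Z$.
We prove that $j_*(\sN|_U)$ is coadmissible over the sheaf $\sDh_X$ of
Ardakov and Wadsley if and only if all roots of the local Bernstein-Sato
polynomials of $\sN$ are of positive type. Bitoun and Bode showed that
this condition is sufficient, and that it is necessary for the connections
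$x^\lambda$ on the punctured disc. We allow any singularities for $Z$ and
any irregularity for $\sN$, and the criterion extends to localizations of
holonomic $\sD_X$-modules.
\end{abstract}

\section*{Introduction}

\noindent Let $K$ be a complete discretely valued field of mixed
characteristic $(0,p)$. A number $\lambda\in\Kb$ is said to be of
\emph{positive type} if
$$\liminf_{k\to+\infty}|\lambda-k|^{1/k}>0,$$
where $k$ runs over the integers, and of \emph{type zero} otherwise. On a
smooth rigid analytic $K$-space $X$, Ardakov and Wadsley \cite{AW1} have
defined a sheaf $\sDh_X$ (``$D$-cap'') of differential operators of
infinite order, whose \emph{coadmissible} modules take the place of the
coherent $\sD_X$-modules.
\medskip

Our purpose is to establish the following criterion (see Theorem
\ref{thm:main} and Corollary \ref{cor:BB}):
\smallskip

Let $X$ be a smooth affinoid with free tangent sheaf, $Z=\{f=0\}$ a
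hypersurface, $j:U=X-Z\hookrightarrow X$ the inclusion and $\sN$ a
meromorphic connection with poles along $Z$. Then $j_*(\sN|_U)$ is a
coadmissible $\sDh_X$-module if and only if every root of the
Bernstein-Sato polynomial of a system of generators of $\sN$ is of positive
type. In that case the canonical morphism
$$\sDh_X\otimes_{\sD_X}\sN\longrightarrow j_*(\sN|_U)$$
is an isomorphism.
\medskip

Coadmissibility being a local property, this decides it for meromorphic
connections on any smooth rigid space. The problem was taken up by Bitoun
and Bode \cite{BB}, in response to a question of Ardakov. They proved that
roots of positive type give coadmissibility and the above isomorphism
(\cite{BB}, Th.~1.2), and they proved the converse for the rank one
connections $\OO_Ux^\lambda$ on the punctured disc (\cite{BB}, Th.~1.3).
Their results have since been applied to holonomicity \cite{Bo}, to
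finiteness of length \cite{Re} and to Gauss-Manin connections \cite{BW}.
As far as we know, the necessity of their condition has remained open in
general, even on the disc. It is the main point of this paper. We do not
treat connections with essential singularities along $Z$, nor complements
of subspaces of higher codimension.
\medskip

The proof starts from the fact, due to Bitoun and Bode, that
coadmissibility forces the above morphism to be surjective. The open
mapping theorem then expresses a pole of order $k+1$ by means of operators
whose size is exponential in $k$. If a root $\lambda$ is much closer than
that to $k$, such an expression remains almost true after twisting the
connection by $f^{k-\lambda}$. In the twisted connection there is an
algebraic obstruction, independent of $k$, and we show that it is stable
under small perturbations. The other roots may also be very close to
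integers, and so $\lambda$ and $k$ have to be chosen with some care.
\medskip

The paper is organized as follows.
\medskip

In section 1 we fix norms on differential operators, we recall the
Bernstein construction and we prove the arithmetic statement which selects
$\lambda$ and $k$.
\medskip

In section 2 we give a presentation of the direct image and we turn its
coadmissibility into estimates on operators of finite order.
\medskip

In section 3 we prove the criterion, for a class of modules which contains
the localizations of all holonomic $\sD_X$-modules. We also show that the
canonical morphism is injective when the roots of type zero are congruent
modulo $\ZZ$, and that it can have a kernel otherwise.
\medskip

In section 4 we make the criterion explicit for logarithmic connections
with normal crossing poles, which gives the converse of \cite{BW},
Cor.~3.5, and for ordinary differential equations. We also show that
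coadmissibility can be tested on the formal completions at the points of
$Z$, although not at its smooth points alone.

\section{Notation and preliminaries}

We normalize the absolute value by $|p|=1/p$ and we fix a uniformizer
$\pi\in K$. Let $X=\Sp A$ be a smooth affinoid with free tangent sheaf,
$f\in A$, $Z=\{f=0\}$ and $j:U=X-Z\hookrightarrow X$. We write
$D=\Gamma(X,\sD_X)$ for the ring of differential operators of finite order
and $D_f=D[f^{-1}]$. The rings $D$, $D_f$ and $D[s]$ are noetherian.

Tuples of operators are rows and tuples of elements of a left module are
columns. If $v$ is a column, $D\cdot v$ is the submodule generated by its
entries. The norm (resp.\ the degree) of a matrix is the largest norm
(resp.\ degree) of its entries.

\subsection{Norms on differential operators}

As in \cite{BB}, \S2.1, let us choose an affine formal model
$\cA\subset A$ and a basis $\partial_1,\dots,\partial_d$ of the vector
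fields on $X$ such that $\bigoplus_i\cA\partial_i$ preserves $\cA$ and is
closed under the bracket. After multiplying $f$ by a constant we may assume
that $f\in\cA$. We give $A$ the Banach algebra norm
$\|a\|=\inf\{|c| : c\in K,\ a\in c\cA\}$.

Let $T$ be a central variable. Any $Q\in D[T]$ is uniquely a finite sum
$\sum a_{k,\alpha}T^k\partial^\alpha$, with $a_{k,\alpha}\in A$ and
$\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$. Its
\emph{degree} is the largest $k+|\alpha|$ which occurs; on $D$ this is the
order. For any real number $\rho\geq1$ we put
$$\|Q\|_\rho=\max_{k,\alpha}\|a_{k,\alpha}\|\,\rho^{k+|\alpha|},
\qquad \|Q\|=\|Q\|_1 .$$
These norms are submultiplicative, because for $a\in\cA$ the operator
$\partial^\alpha a\partial^\beta$ is an $\cA$-linear combination of
monomials $\partial^\gamma$ with $|\gamma|\leq|\alpha|+|\beta|$. The norm
of an element of $D[s]$ will be the largest norm of its coefficients in
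$D$.

The completion of $D$ with respect to all the norms $\|\cdot\|_\rho$ is the
Fr\'echet algebra $\Dh=\Gamma(X,\sDh_X)$. Let $\cF$ be the corresponding
completion of $D[T]$. For $Q\in\cF$ we denote by $Q^{\leq L}$ the sum of
its terms of degree at most $L$. We have
\begin{equation}\label{eq:trunc}
\|Q^{\leq L}\|_\rho\leq\rho^L\|Q\|,\qquad
\|Q-Q^{\leq L}\|\leq\rho^{-L}\|Q\|_\rho .
\end{equation}

The next lemma says that a non-zero $D$-module survives completion. It is
closely related to the faithful flatness of $D\to\Dh$ proved in \cite{ABW};
we give a direct proof of the form we need.

\begin{lemma}\label{lem:survive}
Let $v$ be a non-zero column of $r$ elements of a left $D$-module. There is
a $\sigma\geq1$ such that no matrix $H\in\Mat_r(D)$ with $\|H\|_\sigma<1$
satisfies $v=Hv$.
\end{lemma}

\begin{proof}
Let $I=\{P\in D^r : Pv=0\}$, filtered by the order. Choose
$J_1,\dots,J_u\in I$, with $\|J_a\|\leq1$, whose principal symbols
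$g_1,\dots,g_u$ generate $\Gr I\subset A[\xi_1,\dots,\xi_d]^r$. Since
$A\langle\xi\rangle$ is an affinoid algebra, the submodule of
$A\langle\xi\rangle^r$ generated by the $g_a$ is closed. By the open
mapping theorem there is a $\sigma\geq1$ such that each of its elements can
be written as
$$g=\sum_a h_ag_a,\qquad \|h_a\|\leq\sigma\|g\|,$$
for the Gauss norm. If $g$ is homogeneous of degree $\ell$, we can replace
$h_a$ by its homogeneous component of degree $\ell-\deg g_a$.

Suppose that $v=Hv$ and $\|H\|_\sigma<1$. If $H_i$ is the $i$-th row of $H$
and $e_i$ is the $i$-th basis vector, then $H_i-e_i\in I$. Assume that
$H_i$ has order $\ell\geq1$. Its principal symbol $g$ then belongs to
$\Gr I$. Write $g$ as above, and let $G_a\in D$ be obtained from $h_a$ by
substituting $\partial^\alpha$ for $\xi^\alpha$. The row
$H_i'=H_i-\sum_aG_aJ_a$ has order less than $\ell$ and satisfies
$H_i'v=H_iv$. Moreover
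$H'_i=H_i^{\leq\ell-1}-(\sum_aG_aJ_a)^{\leq\ell-1}$ and
$$\Big\|\Big(\sum_aG_aJ_a\Big)^{\leq\ell-1}\Big\|_\sigma
\leq\sigma^{\ell-1}\cdot\sigma\|g\|\leq\|H_i\|_\sigma ,$$
so that $\|H_i'\|_\sigma<1$. By repeating this step we reach the case where
$H\in\Mat_r(A)$ and $\|H\|<1$. Then $1-H$ is invertible and $v=0$, a
contradiction.
\end{proof}

\subsection{The Bernstein construction}

Let $N$ be a left $D_f$-module, generated by the entries of a column
$m=(m_1,\dots,m_r)^t$. We use the sign convention of \cite{BB}. The module
$N[s]f^{-s}$ is a left $D_f[s]$-module, on which a vector field $\delta$
acts by
$$\delta(uf^{-s})=\big(\delta u-s\,\delta(f)f^{-1}u\big)f^{-s}.$$
Let $\tau$ be the automorphism of $D_f[s]$ which fixes $A[f^{-1},s]$ and
sends $\delta$ to $\delta+s\,\delta(f)f^{-1}$. It reduces to the identity
at $s=0$, and $(Pu)f^{-s}=\tau(P)(uf^{-s})$ for $P\in D_f$ and $u\in N$.
For $k\in\ZZ$ we put
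$$w_k=(f^{-k}m)f^{-s},\qquad \cG_k=D[s]\cdot w_k,\qquad \cQ=\cG_1/\cG_0 .$$
Finally, let $\ev:D[T]\to D_f$ be the surjective map
$\sum T^kP_k\mapsto\sum f^{-k}P_k$.

\begin{lemma}\label{lem:gamma}
Let $Q\in D[T]$ be of degree at most $L$. There is an operator
$\Gamma_L(Q)(s)\in D[s]$ of order at most $L$ such that
$$\Gamma_L(Q)(s)=\tau(\ev Q)f^L\ \text{ in }D_f[s],\qquad
\|\Gamma_L(Q)\|\leq\|Q\| .$$
\end{lemma}

\begin{proof}
It is enough to consider $Q=aT^k\partial^\alpha$ with $k+|\alpha|\leq L$.
For any integer $\ell$ we have
$\tau(\partial_i)f^\ell=f^{\ell-1}\big(f\partial_i+(s+\ell)\partial_i(f)\big)$.
Applying this $|\alpha|$ times, we find that $\tau(\ev Q)f^L$ is
$af^{L-k-|\alpha|}$ times a product of $|\alpha|$ elements of $D[s]$, each
of order at most one and of norm at most one.
\end{proof}

Thus, for any row or matrix $Q$ with $r$ columns and degree at most $L$,
\begin{equation}\label{eq:gamma}
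\big(\ev(Q)\,m\big)f^{-s}=\Gamma_L(Q)(s)\,w_L .
\end{equation}
In particular $N[s]f^{-s}$ is the increasing union of the $\cG_k$. The
bijection
$$t:u(s)f^{-s}\mapsto \big(f^{-1}u(s+1)\big)f^{-s}$$
is $D$-linear and satisfies $ts=(s+1)t$ and $t\cG_k=\cG_{k+1}$.

\begin{definition}
We say that $N$ \emph{has a functional equation} if $\cQ$ is annihilated by
a non-zero element of $K[s]$. The monic generator $b_m(s)$ of its
annihilator is then called the \emph{Bernstein-Sato polynomial} of $m$.
\end{definition}

A \emph{meromorphic connection} with poles along $Z$ is a $D_f$-module
which is finitely generated over $A[f^{-1}]$. Meromorphic connections, and
more generally the localizations at $f$ of holonomic $D$-modules, have a
functional equation by \cite{MN}, Th.~3.1.1.

Let us write $b=b_m$ and choose $B(s)\in\Mat_r(D[s])$ with
$b(s)w_1=B(s)w_0$. Applying $t^k$ we obtain
\begin{equation}\label{eq:fe}
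b(s+k)\,w_{k+1}=B(s+k)\,w_k,\qquad b_{f^{-k}m}(s)=b(s+k),\qquad k\in\ZZ
\end{equation}
(see \cite{CN}, \S3.2, for this polynomial and its iteration in the case of
logarithmic lattices). The two following lemmas are standard in the theory
of $b$-functions (cf.\ \cite{Ka}), and we include their short proofs. The
first one shows in particular that the existence of $b_m$ and the classes
of its roots in $\Kb/\ZZ$ do not depend on $m$.

\begin{lemma}\label{lem:indep}
Suppose that $b_m$ exists, and let $m'$ be a finite system of generators of
a $D_f$-submodule $N'\subset N$. Then $b_{m'}$ exists, and each of its
roots is congruent modulo $\ZZ$ to a root of $b_m$.
\end{lemma}

\begin{proof}
Let $\cG'_k\subset N'[s]f^{-s}$ be the modules defined by $m'$. Since
$D[s]$ is noetherian, there is a $c\geq0$ with $\cG_0'\subset\cG_c$ and
$\cG_0\cap N'[s]f^{-s}\subset\cG'_c$. Applying powers of $t$ we get
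$\cG'_1\subset\cG_{c+1}$ and $\cG_{-c}\cap N'[s]f^{-s}\subset\cG'_0$. Hence
$\prod_{k=-c}^{c}b_m(s+k)$ annihilates $\cG'_1/\cG'_0$.
\end{proof}

For $\lambda\in K$ we denote by $Nf^{-\lambda}$ the $D$-module obtained
from $N[s]f^{-s}$ by setting $s=\lambda$.

\begin{lemma}\label{lem:lastroot}
Let $\lambda\in K$ be a root of $b$ such that $b(\lambda+k)\neq0$ for all
integers $k\geq1$, and let $v_k$ be the image of $w_k$ in $Nf^{-\lambda}$.
Then $D\cdot v_1\neq D\cdot v_0$.
\end{lemma}

\begin{proof}
Otherwise $w_1-Pw_0=(s-\lambda)u$, with $P\in\Mat_r(D)$ and $u$ a column
with entries in some $\cG_\ell$, $\ell\geq1$. The polynomial
$c(s)=\prod_{k=1}^{\ell-1}b(s+k)$ maps $\cG_\ell$ into $\cG_1$, and so
$c(s)\cQ\subset(s-\lambda)\cQ$. As $c(\lambda)\neq0$, we get
$\cQ=(s-\lambda)\cQ$. Then $b(s)/(s-\lambda)$ annihilates $\cQ$, against
the minimality of $b$.
\end{proof}

\subsection{Numbers of type zero}

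The notion of positive type given in the introduction is that of \cite{Ke},
Def.~13.1.1, and it agrees with that of \cite{BB} (see Appendix~B there).
It is invariant under translation by $\ZZ$. A number of type zero is a
limit of integers, and so it belongs to $\ZZ_p\subset K$. A non-zero
integer $a$ with $-L\leq a\leq L$ satisfies $|a|\geq1/L$; in particular
integers are of positive type.

\begin{example}\label{ex:lebras}
(Le Bras, see \cite{BB}, \S3.) Let $a_1=p$ and $a_{n+1}=p^{2a_n}$. Then
$\sum_{n\geq1}p^{a_n}$ is of type zero.
\end{example}

\begin{lemma}\label{lem:product}
If $\mu\in\Kb$ and $I$ is a set of $L\geq1$ consecutive integers, then
$$\prod_{i\in I}|\mu-i|\geq p^{-L}\min_{i\in I}|\mu-i| .$$
\end{lemma}

\begin{proof}
Let the minimum be attained at $i_0$. We have $|\mu-i|\geq|i-i_0|$ for all
$i\in I$. The product of the $|i-i_0|$, $i\neq i_0$, is $|a!\,a'!|$ with
$a+a'=L-1$, and $|a!|\geq p^{-a}$ for all $a\geq0$.
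\end{proof}

The following proposition produces very good approximations $k_n$ of one
element of a finite set, such that no element of the set is very well
approximated shortly after $k_n$. It will be essential that $\eta$ does not
depend on $c$.

\begin{proposition}\label{prop:select}
Let $\Lambda\subset\Kb$ be a finite set containing a number of type zero.
There exist $\lambda\in\Lambda$, a real number $\eta\in(0,1)$ and positive
integers $k_n\to\infty$ such that:
\begin{enumerate}
\item[a)] $|\lambda-k_n|^{1/k_n}\to0$.
\item[b)] For each integer $c\geq1$ and all sufficiently large $n$,
$$|\lambda+i-\mu|\geq\eta^{k_n}\quad\text{for all }\mu\in\Lambda
\text{ and all integers }1\leq i\leq ck_n .$$
\end{enumerate}
In particular, $\lambda\in\ZZ_p$ and $\lambda+i\notin\Lambda$ for all
integers $i\geq1$.
\end{proposition}

\begin{proof}
Choose $\lambda_0\in\Lambda$ and positive integers $h_n\to\infty$ with
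$|\lambda_0-h_n|^{1/h_n}\to0$. Let us say that $\mu\in\Lambda$ is
\emph{near} if there are positive integers $h_n(\mu)$, with $h_n(\mu)/h_n$
bounded, such that $|\mu-h_n(\mu)|\leq2^{-h_n}$ for all large $n$. Thus
$\lambda_0$ is near, and we take $h_n(\lambda_0)=h_n$. Passing to a
subsequence can only enlarge the set of near elements. Since $\Lambda$ is
finite, we may assume that no further subsequence enlarges it.

We claim that, for each constant $C$ and all large $n$,
\begin{equation}\label{eq:far}
|\mu-i|>2^{-h_n}\qquad(\mu\in\Lambda,\ 1\leq i\leq Ch_n),
\end{equation}
unless $\mu$ is near and $i=h_n(\mu)$. If $\mu$ is not near, infinitely
many failures of (\ref{eq:far}) would make it near along a subsequence. If
$\mu$ is near and $i\neq h_n(\mu)$, then
$|i-h_n(\mu)|\geq1/(C'h_n)>2^{-h_n}$ for some constant $C'$ and large $n$,
and so $|\mu-i|=|i-h_n(\mu)|$. This proves the claim.

Passing again to a subsequence, we may assume that
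$|\mu-h_n(\mu)|^{1/h_n}$ has a limit $\eta_\mu$ for each near $\mu$, and
that the order relations among the integers $h_n(\mu)$ do not depend on
$n$. Let $\Lambda_0$ be the set of near elements with $\eta_\mu=0$; it
contains $\lambda_0$. Take $\lambda\in\Lambda_0$ with $h_n(\lambda)$ as
large as possible, and put $k_n=h_n(\lambda)$. Then $k_n\geq h_n$ and
$k_n/h_n$ is bounded, whence a).

Choose $\eta\in(0,1/2)$ smaller than all non-zero $\eta_\mu$. Fix $c$ and
let $1\leq i\leq ck_n$. The integer $k_n+i$ differs from $h_n(\mu)$ for
every $\mu\in\Lambda_0$. By (\ref{eq:far}) and the choice of $\eta$ we
obtain, for large $n$ and uniformly in $i$,
$$|k_n+i-\mu|\geq\eta^{h_n}\geq\eta^{k_n},\qquad\mu\in\Lambda .$$
By a) we have $|\lambda-k_n|<\eta^{k_n}$ for large $n$, and b) follows from
the ultrametric inequality.
\end{proof}

\section{Direct images from the complement of a hypersurface}

From now on $N$ is a finitely generated $D_f$-module which has a functional
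equation. After replacing $m$ by $f^{-k}m$ with $k\gg0$, which does not
change the types of the roots, we assume in sections 2 and 3 that $b=b_m$
has no root in $\ZZ_{\geq0}$. Setting $s=0$ in (\ref{eq:fe}) gives
\begin{equation}\label{eq:BL}
f^{-L}m=B_L\,m,\qquad B_L=\frac{B(L-1)\cdots B(0)}{b(L-1)\cdots b(0)} .
\end{equation}
Together with (\ref{eq:gamma}), this shows that $N=D\cdot m$. Let us fix a
presentation $N=D^r/D^qR$, where $R$ is a $q\times r$ matrix with
$\|R\|\leq1$, and an integer $\nu\geq\max(1,\deg R)$.

\subsection{A presentation of the direct image}

Let $\sN$ be the coherent $\sD_X$-module associated with $N$, and let
$\sM=(\sDh_X\otimes_{\sD_X}\sN)|_U$. If $N$ is a meromorphic connection,
$\sM$ is just the integrable connection $\sN|_U$ (\cite{BB}, \S2.4).

We recall the following description from \cite{BB}, \S2. The affinoids
$U_n=\{|f|\geq|\pi|^n\}$ form an admissible covering of $U$, and
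$\Dh_U=\Gamma(U,\sDh_X)$ is the projective limit of the Banach algebras
$$D_n(U_n)=\Big\{\sum_\alpha g_\alpha\partial^\alpha :
g_\alpha\in\OO(U_n),\ \|g_\alpha\|\,|\pi|^{-n|\alpha|}\to0\Big\}.$$
Likewise $\Dh$ is the projective limit of the completions $D_n$ of $D$ for
$\rho=|\pi|^{-n}$. Both are Fr\'echet-Stein algebras. Over such an algebra,
finitely presented modules are coadmissible, coadmissible modules carry a
canonical Fr\'echet topology, and their finitely generated submodules are
closed (\cite{ST}, \S3). The modules
$$\Nh=\Gamma(X,\sDh_X\otimes_{\sD_X}\sN)=\Dh^r/\Dh^qR,\qquad
M=\Gamma(U,\sM)=\Dh_U^r/\Dh_U^qR$$
are therefore Fr\'echet spaces for the quotient topologies, and the image
of $N$ is dense in both. We denote by
$$\theta:\Nh\longrightarrow M$$
the restriction map, which is continuous.

\begin{lemma}\label{lem:pres}
The map $\ev$ extends to a continuous surjection $\cF\to\Dh_U$ of right
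$\Dh$-modules, with kernel $(1-fT)\cF$. Consequently
$$M=\cF^r/\big(\cF^qR+(1-fT)\cF^r\big)$$
as Fr\'echet spaces, and $\theta$ is induced by the inclusion
$\Dh\subset\cF$.
\end{lemma}

\begin{proof}
The sequence of Banach spaces
$$0\to A\langle\pi^nT\rangle\xrightarrow{\,1-fT\,}A\langle\pi^nT\rangle
\to\OO(U_n)\to0$$
is exact, hence strictly exact. Let $\cF_n$ be the completion of $D[T]$ for
$\rho=|\pi|^{-n}$. Applying the above sequence to the coefficient of each
$\partial^\alpha$, we obtain an exact sequence
$0\to\cF_n\to\cF_n\to D_n(U_n)\to0$. The maps $\cF_{n+1}\to\cF_n$ have
dense image, and so the projective limit is exact by the Mittag-Leffler
theorem. The topologies agree by the open mapping theorem.
\end{proof}

\subsection{The extension problem}

For meromorphic connections the next proposition is proved in \cite{BB},
\S2.4. We repeat the argument, which applies without change.

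\begin{proposition}\label{prop:surj}
If $M$ is a coadmissible $\Dh$-module, then $\theta$ is surjective.
\end{proposition}

\begin{proof}
The $D_n$-linear maps $D_n\otimes_{\Dh}M\to D_n(U_n)\otimes_{\Dh_U}M$ are
continuous, since their sources are finitely generated. Hence the canonical
topology of $M$ over $\Dh$ is finer than its canonical topology over
$\Dh_U$, and the two coincide by the open mapping theorem. The image of
$\theta$ is closed for the first one and dense for the second one.
\end{proof}

Surjectivity has the following consequence, in which only operators of
finite order appear.

\begin{proposition}\label{prop:approx}
Suppose that $\theta$ is surjective. For each $\rho\geq1$ there is a
constant $C\geq1$ with the following property. For all integers $k\geq1$
and $L\geq\max(k+1,\nu)$ there are matrices $P\in\Mat_r(D)$ and
$W\in\Mat_r(D[T])$, of degree at most $L$, such that
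$$f^{-k-1}m=Pm+\ev(W)\,m\ \text{ in }N,\qquad
\|P\|\leq C^k,\qquad\|W\|\leq C^k\rho^{-L}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pres}, the continuous linear map
$$\Dh^r\oplus\cF^q\oplus\cF^r\to\cF^r,\qquad
(P',G,S)\mapsto P'+GR+(1-fT)S$$
is surjective, and so it is open. The image of the unit ball of
$\|\cdot\|_\rho$ thus contains a ball of some norm $\|\cdot\|_{\rho'}$. By
scaling, there is a constant $C_0$ such that any $\Phi\in\cF^r$ has a
preimage of $\rho$-norm at most $C_0\|\Phi\|_{\rho'}$. Applying this to the
rows of the scalar matrix $T^{k+1}$, we obtain matrices $P',G,S$ with
$$T^{k+1}=P'+GR+(1-fT)S,\qquad
\|P'\|_\rho,\ \|G\|_\rho,\ \|S\|_\rho\leq C_0(\rho')^{k+1}.$$
Put $P=(P')^{\leq L}$ and
$$W=T^{k+1}-P-G^{\leq L-\nu}R-(1-fT)S^{\leq L-\nu}.$$
Both have degree at most $L$. The required identity in $N$ holds because
$Rm=0$ and $\ev$ vanishes on $(1-fT)D[T]$. On the other hand,
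$$W=(P'-P)+(G-G^{\leq L-\nu})R+(1-fT)(S-S^{\leq L-\nu}),$$
and (\ref{eq:trunc}) gives $\|W\|\leq C_0(\rho')^{k+1}\rho^{\nu-L}$. We can
take $C=\max(1,C_0)(\rho')^2\rho^\nu$.
\end{proof}

\section{Main results}

We keep the notation of section 2. For $\sigma\geq1$ let us put
$\beta_\sigma=\max(1,\|B(s)\|_\sigma)$, so that
$\|B(z)\|_\sigma\leq\beta_\sigma$ for all $z\in\ZZ_p$. We also write
$\|\cdot\|_\sigma$ for the quotient seminorm on $\Nh$.

\subsection{Roots of positive type}

Let $Q\in D[T]^r$ be of degree at most $L$. By (\ref{eq:gamma}) and
(\ref{eq:BL}) we have $\ev(Q)m=\Gamma_L(Q)(0)B_L\,m$, and so its image in
$\Nh$ satisfies
\begin{equation}\label{eq:est}
\|\ev(Q)\,m\|_\sigma\leq(\sigma\beta_\sigma)^L\,\|Q\|\,
\prod_{i=0}^{L-1}|b(i)|^{-1}.
\end{equation}
For meromorphic connections, the following result is \cite{BB}, Th.~1.2,
and the estimate of $B_L$ is the one used there.

\begin{proposition}\label{prop:suff}
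If all roots of $b$ are of positive type, then $\theta$ is bijective.
\end{proposition}

\begin{proof}
There is an $\eta\in(0,1)$ with $|\mu-i|\geq\eta^{i+1}$ for all roots $\mu$
and all integers $i\geq0$. By Lemma \ref{lem:product}, the product in
(\ref{eq:est}) is at most $\gamma^L$, where $\gamma=(p/\eta)^{\deg b}$.
Applying (\ref{eq:est}) to each term of $Q$, we get
$$\|\ev(Q)\,m\|_\sigma\leq\|Q\|_{\sigma\beta_\sigma\gamma},
\qquad Q\in D[T]^r .$$
So $Q\mapsto\ev(Q)m$ extends to a continuous map $\cF^r\to\Nh$. By density
it vanishes on $\cF^qR+(1-fT)\cF^r$, and by Lemma \ref{lem:pres} it induces
a continuous map $\psi:M\to\Nh$. Both $\psi\theta$ and $\theta\psi$ are the
identity on the image of $N$, which is dense. Hence $\psi$ is the inverse
of $\theta$.
\end{proof}

\subsection{The coadmissibility criterion}

\begin{theorem}\label{thm:nec}
If $b$ has a root of type zero, then $\theta$ is not surjective.
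\end{theorem}

\begin{proof}
Suppose that $\theta$ is surjective. Let $\lambda$, $\eta$ and $(k_n)$ be
given by Proposition \ref{prop:select} for the set of roots of $b$, and let
$v_i$ be the image of $w_i$ in $Nf^{-\lambda}$. By Lemma
\ref{lem:lastroot}, the class $v$ of $v_1$ modulo $D\cdot v_0$ is a
non-zero column. Let $\sigma$ be given by Lemma \ref{lem:survive} for $v$.
We will construct a matrix $H$ with $v=Hv$ and $\|H\|_\sigma<1$.
\smallskip

\noindent\emph{Choice of the constants.} We put
$$\gamma=(p/\eta)^{\deg b},\qquad\kappa=\sigma\beta_\sigma\gamma,
\qquad\rho=2\kappa .$$
Let $C$ be the constant of Proposition \ref{prop:approx} for this $\rho$,
and let $c\geq2$ be an integer with $2^c>C$. Finally we put
$$k=k_n,\qquad L=ck,\qquad\varepsilon=\lambda-k,$$
where $n$ is so large that $L\geq\nu$, that property b) of Proposition
\ref{prop:select} holds for $c$, and that
\begin{equation}\label{eq:eps}
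(C\kappa^c)^k\,|\varepsilon|<1 .
\end{equation}
The last condition can be met thanks to property a).
\smallskip

\noindent\emph{The twist.} Let $P$ and $W$ be given by Proposition
\ref{prop:approx} for $k$ and $L$. By (\ref{eq:gamma}), the identity
$f^{-k-1}m=Pm+\ev(W)m$ gives
$$w_{k+1}=\big(\Gamma_L(P)(s)+\Gamma_L(W)(s)\big)\,w_L .$$
As $\Gamma_L(P)(0)=Pf^L$ and $f^Lw_L=w_0$, this can be written as
$$w_{k+1}=Pw_0+Y(s)\,w_L,\qquad
Y(s)=\Gamma_L(P)(s)-\Gamma_L(P)(0)+\Gamma_L(W)(s).$$
Applying $t^{-k}$ and then setting $s=\lambda$, we obtain
$v_1=Pv_{-k}+Y(\varepsilon)v_{L-k}$. Since $v_{-k}=f^kv_0$, we have
\begin{equation}\label{eq:cong}
v_1\equiv Y(\varepsilon)\,v_{L-k}\pmod{D\cdot v_0}.
\end{equation}
The matrix $Y(\varepsilon)$ has order at most $L$, and $|\varepsilon|<1$.
From Lemma \ref{lem:gamma} and (\ref{eq:trunc}) we deduce that
\begin{equation}\label{eq:Y}
\|Y(\varepsilon)\|_\sigma\leq
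\sigma^L\max\big(|\varepsilon|\,\|P\|,\ \|W\|\big)
\leq\sigma^LC^k\max\big(|\varepsilon|,\ \rho^{-L}\big).
\end{equation}

\noindent\emph{The return to $v_1$.} Put $\ell=L-k-1\geq0$. By
(\ref{eq:fe}),
$$v_{L-k}=B'v_1,\qquad
B'=\frac{B(\lambda+\ell)\cdots B(\lambda+1)}
{b(\lambda+\ell)\cdots b(\lambda+1)} .$$
For each root $\mu$ of $b$, Lemma \ref{lem:product} and property b) give
$$\prod_{i=1}^{\ell}|\lambda+i-\mu|\geq p^{-\ell}\eta^k\geq(\eta/p)^L .$$
Since $\lambda\in\ZZ_p$, it follows that
$\|B'\|_\sigma\leq(\beta_\sigma\gamma)^L$.

By (\ref{eq:cong}), the matrix $H=Y(\varepsilon)B'\in\Mat_r(D)$ satisfies
$v=Hv$. By (\ref{eq:Y}), (\ref{eq:eps}) and the choice of $c$,
$$\|H\|_\sigma\leq\kappa^LC^k\max\big(|\varepsilon|,\ \rho^{-L}\big)
=\max\big((C\kappa^c)^k|\varepsilon|,\ (C2^{-c})^k\big)<1 .$$
This contradicts the choice of $\sigma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ be a finitely generated $D_f$-module which has a functional
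equation, for instance a meromorphic connection or the localization of a
holonomic $D$-module. The following conditions are equivalent:
\begin{enumerate}
\item[1)] The $\sDh_X$-module $j_*\sM$ is coadmissible.
\item[2)] The $\Dh$-module $M=\Gamma(U,\sM)$ is coadmissible.
\item[3)] The map $\theta:\Dh\otimes_DN\to M$ is surjective.
\item[4)] For some (or any) finite system of generators $m$ of $N$ over
$D_f$, all roots of $b_m(s)$ are of positive type.
\item[5)] The canonical morphism $\sDh_X\otimes_{\sD_X}\sN\to j_*\sM$ is an
isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition 4) does not depend on $m$ by Lemma \ref{lem:indep}. The global
sections of a coadmissible module on the affinoid $X$ are coadmissible
(\cite{AW1}, \S\S8--9), and so 1) implies 2). Proposition \ref{prop:surj}
shows that 2) implies 3), and Theorem \ref{thm:nec} that 3) implies 4).

Assume 4), and let $X'\subset X$ be an affinoid subdomain. The
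Bernstein-Sato polynomial of $m$ in $\OO(X')\otimes_AN$ divides $b_m$. By
Proposition \ref{prop:suff} applied to $X'$, the morphism in 5) is
bijective on the sections over $X'$. Thus 4) implies 5). Finally, 5)
implies 1) because $\sDh_X\otimes_{\sD_X}\sN$ is finitely presented.
\end{proof}

In \cite{BB} the hypothesis is stated for each generator separately. The
converse holds in that form too.

\begin{corollary}\label{cor:BB}
Let $N$ be a meromorphic connection, generated by $m_1,\dots,m_r$ over
$A[f^{-1}]$, and let $b_i(s)$ be the monic polynomial of least degree such
that $b_i(s)\,m_if^{-s-1}\in D[s]\cdot m_if^{-s}$. Then $j_*(\sN|_U)$ is
coadmissible if and only if all roots of $b_1,\dots,b_r$ are of positive
type.
\end{corollary}

\begin{proof}
The polynomial $b_m$ divides $b_1\cdots b_r$, and by Lemma \ref{lem:indep}
each root of $b_i$ is congruent modulo $\ZZ$ to a root of $b_m$.
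\end{proof}

\begin{corollary}
Let $N$ be a meromorphic connection such that $j_*(\sN|_U)$ is
coadmissible. Then the same is true for every $D_f$-submodule of $N$.
Moreover, $j_*(\sN|_U)$ is weakly holonomic, and of finite length among
weakly holonomic modules.
\end{corollary}

\begin{proof}
The first assertion follows from 4) and Lemma \ref{lem:indep}. The second
one follows from 5), since $\sN$ is holonomic \cite{MN}, and the extension
of a holonomic $\sD_X$-module to $\sDh_X$ is weakly holonomic (\cite{ABW},
Prop.~7.2) and of finite length in that category \cite{Re}.
\end{proof}

\subsection{The kernel of the canonical morphism}

\begin{proposition}\label{prop:inj}
If the roots of type zero of $b$ are all congruent modulo $\ZZ$, then
$\theta$ is injective.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:suff} we may assume that there are such roots. We
write them as $\lambda+e$, with $\lambda\in\ZZ_p-\ZZ$ and integers
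$e\geq0$. There are infinitely many $a$ such that the coefficient of $p^a$
in the $p$-adic expansion of $\lambda$ is not zero. For the corresponding
values $L=p^a$ we have $|\lambda-i|\geq1/L$ whenever $0\leq i<L$. Only
finitely many negative integers have the form $i-e$ with $i\geq0$, and the
remaining roots are of positive type. So Lemma \ref{lem:product} gives a
constant $\gamma$ such that $\prod_{i=0}^{L-1}|b(i)|^{-1}\leq\gamma^L$ for
all these $L$.

Let $P\in\Dh^r$ represent an element of $\ker\theta$. By Lemma
\ref{lem:pres} we can write $P=GR+(1-fT)S$ in $\cF^r$. The row
$$W_L=P^{\leq L}-G^{\leq L-\nu}R-(1-fT)S^{\leq L-\nu}$$
has degree at most $L$ and satisfies $P^{\leq L}m=\ev(W_L)m$. As in
Proposition \ref{prop:approx}, $\|W_L\|=O(\rho^{-L})$ for every $\rho$.
Taking $\rho>\sigma\beta_\sigma\gamma$, we see from (\ref{eq:est}) that
$\|P^{\leq L}m\|_\sigma$ tends to $0$ along our values of $L$. This holds
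for every $\sigma$, and so the class of $P$ in $\Nh$ is zero.
\end{proof}

\begin{example}\label{ex:kernel}
Two classes of roots are enough to produce a kernel. With the integers
$a_n$ of Example \ref{ex:lebras}, let us put
$$\lambda=\sum_{n\text{ odd}}p^{a_n},\qquad
\mu=\sum_{n\text{ even}}p^{a_n},\qquad g(s)=(s-\lambda)(s-\mu).$$
Take $A=K\langle x\rangle$, $f=x$, $\partial=d/dx$, $R=g(x\partial)-x$ and
$N=D/DR$. In $D/xD=K[\partial]$, and likewise in $\Dh/x\Dh$, we have
\begin{equation}\label{eq:rec}
\Big(\sum_kc_k\partial^k\Big)R
=\sum_k\big(g(k)c_k-(k+1)c_{k+1}\big)\partial^k .
\end{equation}
Since $g$ has no integer root, right multiplication by $R$ is bijective on
$D/xD$. By the snake lemma $x$ acts bijectively on $N$, and so $N$ is a
meromorphic connection of rank two.

Now let $c_k=g(0)\cdots g(k-1)/k!$, and suppose that
$2p^{a_n}\leq k<2p^{a_{n+1}}$. The partial sum of $\lambda$ or $\mu$ which
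ends with $p^{a_n}$ is an integer $i<k$, and $|g(i)|\leq p^{-a_{n+2}}$.
Hence $|c_k|\leq p^{k-a_{n+2}}$, where $a_{n+2}>k^2/4$. It follows that
$\Phi=\sum_kc_k\partial^k$ belongs to $\Dh$, and by (\ref{eq:rec}) we have
$\Phi R=xP$ for some $P\in\Dh$. The ring $\Dh$ is here a domain, the norms
$\|\cdot\|_\rho$ being multiplicative for $\rho>1$. So $P\in\Dh R$ would
imply $\Phi\in x\Dh$, which is false because $c_0=1$. The class of $P$ is
therefore a non-zero element of $\Nh$ annihilated by $x$, and it lies in
$\ker\theta$.
\end{example}

\section{Applications}

\subsection{Residues and indicial polynomials}

In this subsection $X$ has coordinates $x_1,\dots,x_d\in A$, i.e.\ their
differentials form a basis of the $1$-forms. Part a) of the following lemma
is the computation of \cite{BW}, \S3.

\begin{lemma}\label{lem:res}
Put $x=x_1$, $\partial=\partial/\partial x_1$ and $\vartheta=x\partial$.
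Suppose that $f=xh$ with $\partial(h)=0$. Let $F\subset N$ be an
$A$-submodule which is stable under $\vartheta$, and let $g\in K[s]$.
\begin{enumerate}
\item[a)] If $g(\vartheta)F\subset xF$, then
$g(s)(x^{-1}F)f^{-s}\subset D[s]\cdot Ff^{-s}$.
\item[b)] The converse holds if $h$ is a unit and $F$ is stable under
$\partial/\partial x_i$ for $i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in F[s]$ we have
\begin{equation}\label{eq:der}
\partial^\ell(uf^{-s})=
\Big(x^{-\ell}\prod_{i=0}^{\ell-1}(\vartheta-s-i)\,u\Big)f^{-s}.
\end{equation}
Since $g(s)-g(\vartheta)$ is divisible by $\vartheta-s$, the case $\ell=1$
gives a).

Under the hypotheses of b) we have
$D[s]\cdot Ff^{-s}=\sum_\ell\partial^\ell(F[s]f^{-s})$. Let $u\in F$, and
write
$$g(s)(x^{-1}u)f^{-s}=\sum_{\ell=0}^n\partial^\ell(u_\ell f^{-s}),
\qquad u_\ell\in F[s],\quad n\geq1 .$$
If $n\geq2$, we multiply by $x^n$ and deduce from (\ref{eq:der}) that
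$\prod_{i<n}(\vartheta-s-i)$ annihilates the class of $u_n$ in $(F/xF)[s]$.
This operator is monic in $s$ up to sign, and so $u_n=xu'$ with
$u'\in F[s]$. As $\partial(xu'f^{-s})\in F[s]f^{-s}$, we can lower $n$. For
$n=1$ we obtain $g(s)u\equiv(\vartheta-s)u_1$ modulo $xF[s]$, and the
substitution $s=\vartheta$ gives $g(\vartheta)u\in xF$.
\end{proof}

Let $f=x_1\cdots x_e$, and let $E$ be a finitely generated projective
$A$-module with an integrable connection having logarithmic poles along
$Z$. For $i\leq e$, the residue along $\{x_i=0\}$ is the endomorphism of
$E/x_iE$ induced by $x_i\,\partial/\partial x_i$. It has a minimal
polynomial $g_i\in K[s]$ (cf.\ \cite{BW}, \S3), whose roots are called its
eigenvalues. The sufficiency in the next statement is \cite{BW}, Cor.~3.5,
where $X$ is a polydisc.

\begin{corollary}\label{cor:snc}
The direct image $j_*(E|_U)$ is coadmissible if and only if all eigenvalues
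of the residues of $E$ are of positive type.
\end{corollary}

\begin{proof}
Let $m$ generate $E$ over $A$. By Theorem \ref{thm:main} it suffices to
show that $b_m$ and $g_1\cdots g_e$ have the same roots. Part a) of Lemma
\ref{lem:res}, applied to $x_i$ and $F=(x_1\cdots x_{i-1})^{-1}E$ for
$i=1,\dots,e$, shows that $b_m$ divides $g_1\cdots g_e$. Part b), applied
on the affinoids $\{|f/x_i|\geq|\pi|^n\}$, shows that $b_m$ annihilates the
$i$-th residue on $\{x_i=0,\ f/x_i\neq0\}$. This set is Zariski dense in
the smooth space $\{x_i=0\}$, and so $g_i$ divides $b_m$.
\end{proof}

On the disc, the irregular part of an equation plays no role.

\begin{corollary}\label{cor:disc}
Let $A=K\langle x\rangle$, $f=x$ and $\vartheta=x\,d/dx$, and let
$V\subset D$ be the subring generated by $A$ and $\vartheta$. Let
$R=g(\vartheta)+xR'$, with $0\neq g\in K[s]$ and $R'\in V$, and let
$N=D_f/D_fR$. Then $j_*\sM$ is coadmissible if and only if all roots of the
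indicial polynomial $g$ are of positive type.
\end{corollary}

\begin{proof}
The ring $V/xV=K[\vartheta]$ is a domain in which the class of $R$ is not
zero. Hence $V/VR$ has no $x$-torsion, and it is identified with
$F=V\cdot m\subset N$, where $m$ is the class of $1$. So
$F/xF=K[\vartheta]/(g)$. Both $\tau$ and conjugation by $x$ preserve
$V[s]$, whence $\cG_i=D[s]\cdot(x^{-i}F)f^{-s}$ for $i=0,1$. By Lemma
\ref{lem:res}, $b_m$ exists and is a constant multiple of $g$. We conclude
by Theorem \ref{thm:main}.
\end{proof}

\subsection{The locus where coadmissibility fails}

\begin{corollary}\label{cor:locus}
Let $N$ be as in Theorem \ref{thm:main}. There is a Zariski closed subset
$Z_0\subset Z$ such that, for every affinoid subdomain $X'\subset X$, the
restriction of $j_*\sM$ to $X'$ is coadmissible if and only if
$X'\cap Z_0=\emptyset$. A point $z$ belongs to $Z_0$ if and only if the
Bernstein-Sato polynomial of $m$ over the completed local ring
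$\widehat{\OO}_{X,z}$ has a root of type zero.
\end{corollary}

\begin{proof}
Let $b^+\in K[s]$ be obtained from $b_m$ by removing all factors
$s-\lambda$ with $\lambda$ of type zero. Let $J\subset A$ be the
annihilator of the class of the column $b^+(s)w_1$ in $\cQ$. It contains
$f$, and we let $Z_0$ be its zero set.

Let $A'$ be $\OO(X')$ or $\widehat{\OO}_{X,z}$. Since $A'$ is flat over
$A$, the Bernstein construction over $A'$, with the operators
$A'\otimes_AD$, gives the module $A'\otimes_A\cQ$. Its Bernstein-Sato
polynomial divides $b_m$, and so it has no root of type zero if and only if
$b^+$ annihilates $A'\otimes_A\cQ$. By flatness again, this means that
$JA'=A'$. It remains to apply Theorem \ref{thm:main} to $X'$.
\end{proof}

In particular, $j_*\sM$ is coadmissible as soon as it is so on some
affinoid neighborhood of each point, although such neighborhoods need not
form an admissible covering.

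\begin{corollary}\label{cor:power}
Let $b_f(s)$ be the usual Bernstein-Sato polynomial of $f$ on $X$, and let
$\alpha\in K$. Then $j_*(\OO_Uf^\alpha)$ is coadmissible if and only if
$\alpha-\varrho$ is of positive type for every root $\varrho$ of $b_f$.
\end{corollary}

\begin{proof}
For $m=f^\alpha$ we have $b_m(s)=\pm b_f(\alpha-s-1)$.
\end{proof}

\begin{example}
The set $Z_0$ can be an isolated singular point of $Z$. Let $X$ be the unit
polydisc of dimension $3$ and $f=x_1^2+x_2^2+x_3^2$. We have
$b_f(s)=(s+1)(s+3/2)$, while on an affinoid subdomain avoiding the origin
the Bernstein-Sato polynomial divides $s+1$. Let $\lambda=\sum_np^{a_n}$ be
the number of Example \ref{ex:lebras}, with partial sums $\lambda_n$, and
let $\alpha=\lambda-1/2$. Then $\alpha+3/2$ is of type zero.

Let us check that $\alpha$ is of positive type. For a large integer $k$,
choose $n$ with $p^{a_n}\leq2k+1<p^{a_{n+1}}$. The integer
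$2\lambda_n-1-2k$ is odd, hence non-zero, and its archimedean absolute
value is less than both $p^{a_{n+1}}$ and $8k+4$. Since
$|\lambda-\lambda_n|=p^{-a_{n+1}}$, we get
$$|\alpha-k|\geq|2\lambda-1-2k|=|2\lambda_n-1-2k|\geq\frac1{8k+4}.$$
By Corollaries \ref{cor:locus} and \ref{cor:power}, we have $Z_0=\{0\}$ for
the connection $\OO_Uf^\alpha$.
\end{example}

\end{document}
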